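\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\begin{document}

\title[Relative hyperbolicity of Coxeter groups]{A short proof of the criterion for\\ relative hyperbolicity of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter group, root system, building, isolated flat, relative hyperbolicity.}

\begin{abstract}
A theorem of Caprace reads off from the Coxeter diagram whether a Coxeter group is hyperbolic relative to given parabolic subgroups, and whether the corresponding residues are isolated in buildings. We give a short proof from textbook facts. It rests on two elementary lemmas about roots, one proved by descent on height and the other by the pigeonhole principle.
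\end{abstract}

\maketitle

\section{Introduction}

By a \textbf{flat} of a $\CAT$ space we mean an isometrically embedded Euclidean space of dimension at least~$2$. Write $\Nb_r$ for the $r$-neighbourhood. The members of a family $\mathscr F$ of closed convex subsets are called \textbf{isolated} when:
\begin{description}
\item[(A)] for some $D$, every flat is contained in $\Nb_D(P)$ for some $P\in\mathscr F$;
\item[(B)] for every $r$, the sets $\Nb_r(P)\cap\Nb_r(Q)$, with $P\neq Q$ in $\mathscr F$, have uniformly bounded diameter.
\end{description}

Fix a Coxeter system $(W,S)$ of finite rank. For $J\subset S$, let $W_J$ be the subgroup generated by $J$, and let $J^\perp$ consist of the elements of $S\setminus J$ that commute with every element of $J$. We call $J$ \textbf{spherical}, \textbf{irreducible} or \textbf{affine} when $(W_J,J)$ is so. Buildings are taken in their $\CAT$ realization \cite{Dav98} and need not be locally finite. The thin building is the Davis complex $X$. A residue is realized as the union of its closed chambers; the other usual realization is at bounded Hausdorff distance, so the choice does not affect (A) or (B).

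Moussong \cite{Mou88} determined when $W$ is Gromov hyperbolic. His result is the case $\T=\varnothing$ of the following theorem of Caprace \cite{Cap09}, of which we give a new proof.

\begin{thmintro}\label{thm:main}
For a set $\T$ of subsets of $S$, the following are equivalent.
\begin{enumerate}
\item[(i)] The three conditions below are satisfied.
\begin{description}
\item[(RH1)] Every irreducible affine subset with at least three elements lies in a member of $\T$. So does the union of any two commuting irreducible non-spherical subsets.
\item[(RH2)] Distinct members of $\T$ have spherical intersection.
\item[(RH3)] A member of $\T$ which contains an irreducible non-spherical subset $J$ also contains $J^\perp$.
\end{description}
\item[(ii)] $W$ is hyperbolic relative to $\{W_K \mid K\in\T\}$.
\item[(iii)] The residues of $X$ with type in $\T$ are isolated.
\item[(iv)] The residues with type in $\T$ are isolated in every building of type $(W,S)$.
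\end{enumerate}
Moreover, (A) then holds with $D=0$.
\end{thmintro}

\begin{rem}
This is the statement as corrected in the erratum to \cite{Cap09}. The first version lacked (RH3), whose necessity was noticed by Sisto, and the restriction to three or more elements in (RH1). From now on, a residue with type in $\T$ is called \textbf{peripheral}.
\end{rem}

The proof in \cite{Cap09} depends on the description of flats by Caprace and Haglund \cite{CH09}, which in turn depends on a theorem about Euclidean triangles of walls \cite[Theorem~8]{Cap06}. It also uses Krammer's work on abelian subgroups \cite{Kra09}, Deodhar's work on normalizers \cite{Deo82}, and the theorem of Hruska and Kleiner \cite{HK05} to pass from (iii) to (ii). Recently Cashen, Chu and Tao \cite{CCT26} showed that $X$ becomes hyperbolic once its wide parabolic subcomplexes are coned off. They work with an auxiliary metric defined by chains of walls, and again rely on \cite{Cap06}. For right-angled groups there is a direct cubical proof of relative hyperbolicity by Genevois \cite{Gen21}. For Moussong's theorem there is a proof by convex cocompactness \cite[\S7]{LM19}, building on work of Danciger, Gu\'eritaud and Kassel.

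None of these results is used here. We need only standard facts about roots and buildings, listed at the start of Sections~\ref{sec:walls} and~\ref{sec:flats}, and the ``guessing geodesics'' criterion for hyperbolicity. The necessity of (i) also uses the flat torus theorem and two basic properties of relatively hyperbolic groups. The equivalence of (i) and (ii) involves no $\CAT$ geometry.

The idea is as follows. Suppose that two large families of walls cross each other. The inner products between their roots take finitely many values, so two nested roots of the first family have a difference $u$ which is \emph{exactly orthogonal} to the second family. Lowering the height of $u$ moves it into the negative of the fundamental chamber. There its support is an irreducible non-spherical subset $I\subset S$, and every root orthogonal to $u$ is supported in $I\cup I^\perp$. This produces the subsets in (RH1), treating the affine and the product case together. The rest consists in counting walls.

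Several ingredients have precedents. Proposition~\ref{prop:grid} is a variant of the Grid Lemma of Caprace and Przytycki \cite[Lemma~2.8]{CM13}, which was deduced from \cite{Cap06}. Descent on height is the classical treatment of imaginary roots \cite[Ch.~5]{Kac90}, and it is known that a difference of nested roots lies, up to sign, in the imaginary cone \cite{Fu13,Dye19}. The finiteness of the set of inner products was exploited by Brink and Howlett \cite{BrH93}, and the bound on pairwise crossing walls within Lemma~\ref{lem:pigeon} is due to Niblo and Reeves \cite[Lemma~3]{NR03}. Section~\ref{sec:cone} follows the plan of \cite{Gen21}, and its fineness criterion comes from there. Sorting the walls of a flat by direction is taken from \cite{CH09}, and retracting a flat from a generic point is a standard device from Euclidean buildings. The main new point, as far as we know, is the combination of Lemmas~\ref{lem:strip} and~\ref{lem:pigeon}.

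\section{On walls and roots in Coxeter groups}\label{sec:walls}

Let $V$ be the real vector space with basis $(e_s)_{s\in S}$, with the form $(e_s,e_t)=-\cos(\pi/m_{st})$ and the $W$-action $sv=v-2(v,e_s)e_s$. Let $V_J$ be the span of the $e_s$ with $s\in J$. The \textbf{height} of a vector is the sum of its coordinates. The \textbf{roots} are the vectors $we_s$. Each root is positive or negative, and $e_s$ is the only positive root made negative by $s$.

Elements of $W$ are called \textbf{chambers}. A root $\alpha$ defines the half-space $H_\alpha=\{x\in W\mid x\inv\alpha>0\}$ and the \textbf{wall} $\{H_\alpha,H_{-\alpha}\}$, whose two sides are exchanged by the reflection in $\alpha$. The word distance $d(x,y)$ is the number of walls separating $x$ from $y$, and a geodesic of the Cayley graph passes through no wall twice. Two walls \textbf{cross} if each side of one meets each side of the other. A \textbf{residue} of type $J$ is a coset $R=wW_J$. Its \textbf{walls} are those which separate two of its chambers, and $d_R(x,y)$ denotes the number of walls of $R$ separating $x$ from $y$.

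We use the following standard facts; see \cite[Ch.~5 and~6]{Hum90} and \cite[Ch.~5]{AB08}.
\begin{description}
\item[(W1)] A residue $R=wW_J$ is convex, and its walls are those whose roots lie in $wV_J$. Every chamber $x$ has a projection $\pi_R(x)\in R$, from which it is separated by no wall of $R$. Hence $d(x,R)$ is the number of walls separating $x$ from $R$.
\item[(W2)] The support of a root is irreducible. A bounded subset of $V$ contains finitely many roots, because $W$ is discrete in $\mathrm{GL}(V)$.
\item[(W3)] If $H_\alpha\subset H_\beta$, then $(\alpha,\beta)\geq1$. If the walls of $\alpha$ and $\beta$ cross, then $|(\alpha,\beta)|<1$ and the two reflections generate a finite group \cite{BrH93}, \cite[\S1.4]{Kra09}. That group is conjugate into a finite $W_J$. So there is a finite set $\Lambda$ containing $1$ and all inner products of roots with crossing walls.
\item[(W4)] Put $C=\{u\in V\mid (u,e_s)\leq0\text{ for all }s\in S\}$ and $Z(u)=\{s\in S\mid (u,e_s)=0\}$. If $u$ and $wu$ both lie in $C$, then $w\in W_{Z(u)}$, and so $wu=u$. This is Tits' theorem \cite[\S5.13]{Hum90}, applied to the linear form $-(u,\cdot)$.
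\item[(W5)] A set $J$ is spherical if and only if the form is positive definite on $V_J$. An irreducible $J$ is affine if and only if the form is positive semidefinite and degenerate on $V_J$.
\end{description}

A \textbf{strip} is a pair of roots $\alpha,\beta$ such that $(\alpha,\beta)\leq-1$ and $H_\alpha\cap H_\beta\neq\varnothing$. Its \textbf{vector} is $u=\alpha+\beta$. Note that
\begin{equation}\label{eq:neg}
(u,\alpha)=(u,\beta)=1+(\alpha,\beta)\leq0.
\end{equation}
A \textbf{centre} of the strip is a chamber $x\in H_\alpha\cap H_\beta$ with $x\inv u\in C$. These notions are $W$-equivariant.

\begin{lem}\label{lem:strip}
Let $\alpha,\beta$ be a strip with vector $u$.
\begin{enumerate}
\item[(i)] Every residue $R$ whose walls include those of $\alpha$ and $\beta$ contains a centre.
\item[(ii)] Suppose that $1$ is a centre. Let $I$ be the support of $u$ and let $Z=Z(u)$. Then $I$ is irreducible and non-spherical, $\alpha,\beta\in V_I$, and $Z\subset I\cup I^\perp$. Every root orthogonal to $u$ lies in $V_Z$. If $Z\cap I$ is non-spherical, then $I$ is affine.
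\end{enumerate}
\end{lem}

\begin{proof}
(i) Projecting to $R$ shows that $R\cap H_\alpha\cap H_\beta$ is non-empty. By (W2), it contains a chamber $x$ minimizing the height of $x\inv u$, which is a sum of two positive roots. After a translation, $x=1$ and $R=W_J$, so that $\alpha,\beta$ are positive roots in $V_J$. Suppose that $(u,e_s)>0$ for some $s$. Then $s$ is in the support of $u$, so $s\in J$. By \eqref{eq:neg} we have $e_s\neq\alpha,\beta$, so $s\alpha$ and $s\beta$ are positive. Thus $s\in R\cap H_\alpha\cap H_\beta$, and $su$ has smaller height than $u$, a contradiction.

(ii) The roots $\alpha,\beta$ are positive, so $I$ is the union of their supports. It is irreducible because $(\alpha,\beta)\neq0$, and non-spherical because $(u,u)\leq0$. Write $u=\sum_{t\in I}u_te_t$ with $u_t>0$. For $s\notin I$, all terms of $(u,e_s)=\sum_t u_t(e_t,e_s)$ are $\leq0$, so $s\in Z$ only if $s\in I^\perp$. Since $u\in C$ and the coordinates of a root have constant sign, a root orthogonal to $u$ lies in $V_Z$.

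Finally, for $v=\sum_{s\in I}\lambda_su_se_s$ we have the identity
$$(v,v)=\sum_{s\in I}\lambda_s^2\,u_s\,(u,e_s)-\frac12\sum_{s,t\in I}(\lambda_s-\lambda_t)^2\,u_su_t\,(e_s,e_t).$$
If $v\in V_{Z\cap I}$, the first sum vanishes. Hence $(v,v)\geq0$, with equality only if all the $\lambda_s$ are equal, as $I$ is irreducible. By (W5), either $Z\cap I$ is spherical, or $I\subset Z$ and $I$ is affine.
\end{proof}

Set $N=|\Lambda|^{2|S|}+1$. A set of walls is called \textbf{large} if it contains $N$ walls which all separate the same two chambers. Two sets of walls \textbf{cross} if every wall of one crosses every wall of the other.

\begin{lem}\label{lem:pigeon}
Let $M$ be a large set of walls and $M'$ a set of walls, possibly empty, which crosses $M$. Then there is a strip whose walls belong to $M$ and whose vector is orthogonal to all roots of walls in $M'$.
\end{lem}

\begin{proof}
Take $N$ walls of $M$ separating chambers $x$ and $y$, and represent each by its root $\alpha$ with $x\in H_\alpha$. Among the roots of $M'$, choose a basis of their span. Sort our $N$ roots by their inner products with this basis. There are at most $|\Lambda|^{|S|}$ classes, so some class $E$ has more than $|\Lambda|^{|S|}$ elements. The difference of any two of them is orthogonal to the roots of $M'$.

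Suppose that the walls of $E$ cross pairwise. Sort $E$ in the same way, using a basis of its span chosen within $E$. This gives distinct $\alpha,\alpha'\in E$ with $\alpha-\alpha'$ orthogonal to $E$. Then $(\alpha',\alpha)=(\alpha,\alpha)=1$, contrary to (W3).

Hence there are distinct $\alpha,\alpha'\in E$ whose walls do not cross. Their half-spaces both contain $x$ and both miss $y$, so they are nested, say $H_{\alpha'}\subsetneq H_\alpha$. By (W3), the pair $\alpha,-\alpha'$ is the required strip.
\end{proof}

\begin{prop}\label{prop:periph}
Assume (RH2) and (RH3), and let $P$ be a peripheral residue of $W$.
\begin{enumerate}
\item[(i)] If $Q\neq P$ is peripheral, then the common walls of $P$ and $Q$ do not form a large set.
\item[(ii)] A wall which crosses a large set of walls of $P$ is a wall of $P$.
\item[(iii)] If $d_P(x,y)\geq N$, then every wall separating $x$ from $P$ also separates $x$ from $y$.
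\end{enumerate}
\end{prop}

\begin{proof}
Consider a strip whose walls are walls of $P$. By Lemma~\ref{lem:strip} we may translate so that $1$ is a centre and $P=W_K$. With $u,I,Z$ as in that lemma, we have $I\subset K$. Hence $Z\subset I\cup I^\perp\subset K$ by (RH3).

(i) If the common walls form a large set, Lemma~\ref{lem:pigeon} lets us choose the strip among them. Then $Q=xW_L$, where $x$ is a centre. By (W4), $x\in W_Z\subset P$ and $u=x\inv u\in V_L$. So $I\subset K\cap L$, and $K=L$ by (RH2). As $x\in P\cap Q$, we get $P=Q$.

(ii) By Lemma~\ref{lem:pigeon} we may choose the strip with $u$ orthogonal to the roots of the given wall. These roots then lie in $V_Z\subset V_K$.

(iii) Otherwise some wall $m$ separates both $x$ and $y$ from $P$. A wall of $P$ separating $x$ from $y$ also separates $\pi_P(x)$ from $\pi_P(y)$, so it crosses $m$. By (ii), $m$ is a wall of $P$, which is absurd.
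\end{proof}

\begin{prop}\label{prop:grid}
Assume (RH1)--(RH3). If two large sets of walls $M$ and $M'$ cross, then $M\cup M'$ consists of walls of a single peripheral residue.
\end{prop}

\begin{proof}
Take a strip $\alpha,\beta$ as in Lemma~\ref{lem:pigeon}, and translate so that $1$ is a centre. By Lemma~\ref{lem:strip}, every root of $M'$ lies in $V_Z$, and hence in one of the orthogonal subspaces $V_{Z\cap I}$ and $V_{I^\perp}$. By Lemma~\ref{lem:pigeon} again, two roots $\gamma,\delta$ of $M'$ form a strip. Since $(\gamma,\delta)\leq-1$, they lie in the same subspace, and the form is not positive definite there.

If this subspace is $V_{I^\perp}$, then $I^\perp$ has a non-spherical irreducible component. If it is $V_{Z\cap I}$, then $I$ is affine. In the latter case $|I|\geq3$, because the walls of $\alpha,\gamma\in V_I$ cross, whereas no two walls of an infinite dihedral group do. In both cases (RH1) provides $K\in\T$ containing $I$, and $Z\subset K$ by (RH3). So $M'$ consists of walls of $W_K$. By Proposition~\ref{prop:periph}(ii), so does $M$.
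\end{proof}

\section{On flats and residues in buildings}\label{sec:flats}

Throughout this section we assume (RH1)--(RH3). Let $Y$ be a building of type $(W,S)$. We write $d_0$ for its $\CAT$ metric and $d$ for the gallery distance. The following facts are standard; see \cite{Dav98} and \cite[Ch.~5 and~12]{AB08}.
\begin{description}
\item[(Y1)] Any two chambers lie in an apartment, and apartments are isometrically embedded copies of $X$. The chambers containing a point $y$ form a spherical residue $R(y)$.
\item[(Y2)] Let $c$ be a chamber of an apartment $A$. The retraction $\rho_{c,A}\colon Y\to A$ increases neither $d_0$ nor $d$. It maps every apartment containing $c$ isometrically onto $A$, preserves Weyl distances from $c$, and maps each residue into a residue of the same type.
\item[(Y3)] $W$ acts properly and cocompactly on $X$. A wall is realized in $X$ as the fixed set of its reflection, and its complement consists of two \textbf{open halves}. These are convex and have convex complements. Boundedly many walls pass through any point, so the number of walls having $x$ and $y$ in opposite open halves tends to infinity with $d_0(x,y)$.
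\end{description}

\begin{lem}\label{lem:flat}
For every flat $F$ of $X$, some peripheral residue contains all the chambers that meet $F$.
\end{lem}

\begin{proof}
Say that a wall \emph{cuts} a subset if both of its open halves meet that subset. If a wall cuts $F$, then by convexity its open halves meet $F$ in two disjoint Euclidean half-spaces. So the wall has a \emph{direction}, which is a parallelism class of hyperplanes of $F$. Walls with different directions cross. Any $N$ walls cutting $F$ form a large set, since they all separate two distant points on a generic line of $F$. By Lemma~\ref{lem:pigeon} they cannot cross pairwise, so there are fewer than $N$ directions.

Every line of $F$ is cut by infinitely many walls. Hence the set $M$ of walls with some fixed direction is infinite. As $\dim F\geq2$, there is a line parallel to this direction, so the set $M'$ of all other walls cutting $F$ is infinite too. By Proposition~\ref{prop:grid}, all walls cutting $F$ are walls of one peripheral residue $P$.

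Let $c$ be a chamber containing a point $x\in F$, and suppose that a wall $m$ separates $c$ from $P$. The open half $H$ of $m$ opposite to $c$ is convex and misses $x$, so $F\setminus H$ is unbounded. Choose $y\in F\setminus H$ such that at least $N$ walls have $x$ and $y$ in opposite open halves. Choose a chamber $c'\ni y$ on the same side of $m$ as $c$. Then $d_P(c,c')\geq N$, and $m$ contradicts Proposition~\ref{prop:periph}(iii). Thus $c\in P$.
\end{proof}

\begin{prop}\label{prop:A}
Every flat $F$ of $Y$ is contained in a peripheral residue.
\end{prop}

\begin{proof}
Choose $o\in F$ with $R(o)$ of minimal rank, a chamber $c\ni o$ and an apartment $A$ containing $c$. Put $\rho=\rho_{c,A}$. As $A$ is locally finite, there is $\varepsilon>0$ such that every chamber of $A$ within distance $\varepsilon$ of $o$ contains $o$. By (Y1) and (Y2), the same holds for the chambers of $Y$. So for $x\in F$ with $d_0(o,x)<\varepsilon$ we have $R(x)\subset R(o)$, with equality by minimality of the rank. In other words, $c$ contains a neighbourhood of $o$ in $F$.

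Given $x,y\in F$, let $x_t,y_t$ be the points at fraction $t$ of the way along $[o,x]$ and $[o,y]$. For small $t>0$ they lie in $c$ and are fixed by $\rho$. Since $\rho$ maps $[o,x]$ and $[o,y]$ isometrically onto $[o,\rho x]$ and $[o,\rho y]$, the $\CAT$ inequality gives
$$t\,d_0(x,y)=d_0(x_t,y_t)\leq t\,d_0(\rho x,\rho y)\leq t\,d_0(x,y).$$
Thus $\rho(F)$ is a flat of $A$. By Lemma~\ref{lem:flat}, the chambers of $A$ meeting it, which include $c$, lie in one residue of type $K\in\T$. Since $\rho$ preserves Weyl distances from $c$, every chamber meeting $F$ lies in the residue of $Y$ of type $K$ containing $c$.
\end{proof}

\begin{prop}\label{prop:B}
The peripheral residues of $Y$ satisfy (B).
\end{prop}

\begin{proof}
Let $P\neq Q$ be peripheral and let $x,x'\in\Nb_r(P)\cap\Nb_r(Q)$. Choose chambers $p\in P$ and $q\in Q$ within $r$ of $x$, and $p'\in P$ and $q'\in Q$ within $r$ of $x'$. By (Y1), $d(p,q)$ and $d(p',q')$ are at most some $k=k(r)$, and it suffices to bound $d(p,p')$.

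Let $A$ be an apartment containing $p$ and $q$, and put $\rho=\rho_{p,A}$. Then $P\cap A$ and $Q\cap A$ are distinct peripheral residues of $A$, containing $\rho p'$ and $\rho q'$ respectively. All walls separating $p$ from $\rho p'$ are walls of $P\cap A$. All but at most $2k$ of them separate $q$ from $\rho q'$, and so are also walls of $Q\cap A$. By Proposition~\ref{prop:periph}(i), $d(p,p')=d(p,\rho p')<N+2k$.
\end{proof}

\section{Relative hyperbolicity}

\subsection{The coned-off Cayley graph}\label{sec:cone}

Let $\widehat\Gamma$ be the Cayley graph of $(W,S)$ with one new vertex for each peripheral residue, joined to all the chambers of that residue. Assertion (ii) of Theorem~\ref{thm:main} means that $\widehat\Gamma$ is hyperbolic and \textbf{fine}, that is, each edge lies in only finitely many circuits of each length. See \cite{Bow12,Hru10} for this definition and its equivalence with the others. In this subsection we assume (RH1)--(RH3).

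\begin{prop}\label{prop:fine}
The graph $\widehat\Gamma$ is fine.
\end{prop}

\begin{proof}
Consider a circuit of length $n$, and list its chambers in cyclic order. Suppose that two consecutive chambers $x,y$ are joined through the vertex of a peripheral residue $P$. Every wall separating $x$ from $y$ is a wall of $P$, and it also separates the two chambers at some other step of the circuit. That step is an edge of the Cayley graph or passes through a peripheral residue $Q\neq P$. By Proposition~\ref{prop:periph}(i), it accounts for at most $N$ walls of $P$. Hence $d(x,y)\leq nN$, and all chambers of the circuit lie within $n^2N$ of one another. Balls in $W$ are finite and each chamber lies in finitely many residues, so the claim follows.
\end{proof}

Write $\M(xy|zt)$ for the set of walls separating $\{x,y\}$ from $\{z,t\}$, and define $\M(p|xy)$ likewise. We record two consequences of Section~\ref{sec:walls}.
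\begin{description}
\item[(C1)] If $\M(xy|zt)$ and $\M(xz|yt)$ each have at least $N$ elements, then they consist of walls of a single peripheral residue.
\item[(C2)] If $P$ is peripheral, $d_P(p,x)\geq N$ and $d_P(p,y)\geq N$, then $d(p,P)\leq|\M(p|xy)|$. In particular $p\in P$ if $p$ lies on a geodesic from $x$ to $y$.
\end{description}
In (C1), the four chambers show that the two sets cross, so Proposition~\ref{prop:grid} applies. Assertion (C2) follows from Proposition~\ref{prop:periph}(iii) and (W1).

\begin{prop}\label{prop:hyp}
The graph $\widehat\Gamma$ is hyperbolic.
\end{prop}

\begin{proof}
We use the following criterion \cite[Proposition~3.1]{Bow14}; see also \cite[Theorem~3.15]{MS13}. \emph{Suppose that to each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $L(x,y)$ containing them. Suppose that for some $h$ we have $L(x,y)\subset\Nb_h(L(x,z)\cup L(z,y))$ for all $x,y,z$, and that $L(x,y)$ has diameter at most $h$ whenever $x,y$ are equal or adjacent. Then the graph is hyperbolic.}

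Let $\Gamma'$ be obtained from the Cayley graph by joining any two chambers that share a peripheral residue. It is quasi-isometric to $\widehat\Gamma$. For $L(x,y)$ take any geodesic $[x,y]$ of the Cayley graph. The second hypothesis holds because residues are convex.

For the first, let $p$ be a chamber on $[x,y]$ and let $z$ be any chamber. No wall separates $p$ from both $x$ and $y$, so we may put
$$M=\M(p|xz)=\M(py|xz),\qquad M'=\M(p|yz)=\M(px|yz).$$
By symmetry we may assume $|M|\leq|M'|$. We show that $p$ is within distance $4N$ of $[x,z]$ in $\Gamma'$.

Suppose first that $|M|\geq2N$. By (C1), $M\cup M'$ consists of walls of a peripheral residue $P$. Then $d_P(p,x)\geq|M|$ and $d_P(p,y)\geq|M'|$, so $p\in P$ by (C2). Also $d_P(x,z)\geq|M'|\geq2N$, so some $q\in[x,z]$ satisfies $d_P(q,x)\geq N$ and $d_P(q,z)\geq N$. By (C2) again $q\in P$, so $p$ and $q$ are equal or adjacent in $\Gamma'$.

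Suppose now that $|M|<2N$. For $q\in[x,z]$, every wall separating $p$ from $q$ belongs to
$$M\cup\M(pz|qx)\cup\M(px|qz).$$
The difference $|\M(pz|qx)|-|\M(px|qz)|$ is $\geq0$ at $q=x$ and $\leq0$ at $q=z$, and it drops by one at each step along $[x,z]$. Choose $q$ where it vanishes. If these two sets have fewer than $N$ elements, then $d(p,q)<4N$. Otherwise, by (C1), they consist of walls of a peripheral residue $P$, so that $d_P(p,x)$, $d_P(p,z)$, $d_P(q,x)$ and $d_P(q,z)$ are all at least $N$. By (C2), $q\in P$ and $d(p,P)\leq|M|<2N$. Hence $p$ and $q$ are within distance $2N$ in $\Gamma'$.
\end{proof}

\begin{rem}
For Moussong's theorem, (C1) alone suffices. Indeed $d(x,y)+d(z,t)+2|\M(xy|zt)|$ is symmetric in $x,y,z,t$. If $\T=\varnothing$, at most one of the three sets $\M(xy|zt)$, $\M(xz|yt)$, $\M(xt|yz)$ has $N$ or more elements. So the two largest of the three sums of distances differ by less than $2N$, which is Gromov's four-point condition.
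\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

We go through the implications in turn.

\medskip\noindent (i) $\Rightarrow$ (ii).

This is Propositions~\ref{prop:fine} and~\ref{prop:hyp}.

\medskip\noindent (i) $\Rightarrow$ (iv) $\Rightarrow$ (iii).

Propositions~\ref{prop:A} and~\ref{prop:B} give (iv), with $D=0$. Assertion (iii) is the case $Y=X$.

\medskip\noindent (ii) or (iii) $\Rightarrow$ (i).

Each of (ii) and (iii) implies the following two properties.
\begin{enumerate}
\item[(a)] An infinite subgroup of $W$ stabilizes at most one peripheral residue.
\item[(b)] A subgroup of $W$ isomorphic to $\Z^2$ stabilizes some peripheral residue.
\end{enumerate}
Under (ii) these are general facts: the peripheral subgroups of a relatively hyperbolic group form an almost malnormal family, and every $\Z^2$ is conjugate into one of them \cite[Proposition~2.36 and Corollary~4.22]{Osi06}. Assume (iii) instead. An infinite subgroup stabilizing $P$ and $Q$ has an unbounded orbit in some $\Nb_r(P)\cap\Nb_r(Q)$, so (B) gives (a). A subgroup $G\cong\Z^2$ preserves a flat $F$ of $X$, by the flat torus theorem \cite[II.7.1]{BH99}. By (A), $F\subset\Nb_D(P)$ for some peripheral $P$. Then $F\subset\Nb_D(gP)$ for all $g\in G$, so $gP=P$ by (B). This gives (b).

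By (a), \emph{if an infinite subgroup stabilizes a peripheral residue, then so does its normalizer.} Now (RH2) holds because $W_{K\cap L}$ stabilizes both residues $W_K$ and $W_L$. Condition (RH3) holds because, for $J\subset K$, the group $W_J$ stabilizes the residue $W_K$ and is normalized by $J^\perp$.

It remains to prove (RH1). Let $J$ be one of the subsets occurring there. We claim that $W_J$ stabilizes a peripheral residue $P$. If $J$ is irreducible affine with $|J|\geq3$, apply (b) to a copy of $\Z^2$ in the translation subgroup of $W_J$, and pass to normalizers twice. If $J=J_1\cup J_2$ with $J_1,J_2$ commuting, irreducible and non-spherical, choose $w_i\in W_{J_i}$ of infinite order, for instance the product of the two reflections of a strip. Apply (b) to $\langle w_1,w_2\rangle$, and note that $W_{J_1}$ centralizes $w_2$ while $W_{J_2}$ centralizes $w_1$.

Every reflection of $W_J$ thus stabilizes $P$, so every wall of the residue $W_J$ is a wall of $P$. Choose $y\in W_J$ with $d(1,y)\geq N$. Proposition~\ref{prop:periph}(iii) is available, since it needs only (RH2) and (RH3). It shows that a wall separating $1$ from $P$ would separate $1$ from $y$, and would then be a wall of $P$, which is absurd. Hence $1\in P$. So $P=W_K$ for some $K\in\T$, and $J\subset K$ because $W_J$ stabilizes $W_K$. \qed

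\end{document}
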